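\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\DP}{\ensuremath{\Delta_2^P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Goods}{\textnormal{\textsc{Goods}}}
\newcommand{\Chores}{\textnormal{\textsc{Chores}}}
\newcommand{\eps}{\varepsilon}

\title{The Existence of Approximate Maximin Share Allocations is\\ \DP-complete for Goods and in \coNP{} for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
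\maketitle

\begin{abstract}
Gupta and Seetharaman recently proved that it is \DP-complete to decide whether five additive agents can all receive their exact maximin shares (MMS). Most work on this benchmark asks only for a fixed fraction $\alpha$ of each share, and their theorem does not address any $\alpha<1$.

We prove that deciding whether an $\alpha$-MMS allocation of additive goods exists is \DP-complete for three agents and every rational $\alpha\in(39/40,1]$. This covers every ratio for which a three-agent counterexample is known. The same holds for four agents when $\alpha>21/22$, and for $n\ge18$ agents when $\alpha>1-1/(96\log_2 n)$.

More generally, for each $n\ge3$ there are computable thresholds $\alpha_n\le\beta_n<1$ such that the problem is trivial for $\alpha\le\alpha_n$, \coNP-complete strictly between the thresholds, and \DP-complete for $\alpha>\beta_n$. We leave open whether the two thresholds can differ.

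Chores behave differently, and we classify them for all $n\ge3$ and all rational $\alpha\ge1$. The problem is \DP-complete at $\alpha=1$, but for every $\alpha>1$ it is either trivial or \coNP-complete.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose that a set $M$ of indivisible goods is to be shared by $n$ agents with nonnegative additive valuations $v_1,\dots,v_n$. The \emph{maximin share} of agent $i$, due to Budish~\cite{Bud11}, is
\[
\mu_i=\max_{(P_1,\dots,P_n)}\ \min_{j\in[n]}v_i(P_j),
\]
where the maximum ranges over the partitions of $M$ into $n$ bundles. For $\alpha\le1$, an allocation $(A_1,\dots,A_n)$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\mu_i$ for all $i$. For chores with nonnegative additive costs $c_i$, the share is $\mu_i=\min_P\max_j c_i(P_j)$, we take $\alpha\ge1$, and the requirement is $c_i(A_i)\le\alpha\mu_i$. An \emph{MMS allocation} is a $1$-MMS allocation.

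MMS allocations always exist for two agents~\cite{BL16}, but not for three~\cite{PW14,KPW18,ARSW17}. Let $\alpha_n\le1$ be the largest ratio attainable in every $n$-agent goods instance, and let $\gamma_n\ge1$ be the smallest ratio attainable in every $n$-agent chores instance. It is known that $\alpha_n\ge7/9$~\cite{HZ25} and $\gamma_n\le13/11$~\cite{HS23}, and that both sequences tend to $1$~\cite{FG26a,LLT26}. In the other direction, Ezra and Garbuz~\cite{EG26} showed that $\alpha_4\le20/21$ and $\gamma_4\ge31/30$. Feige and Grinberg~\cite{FG26b} showed that $\alpha_n\le1-1/(96\log_2n)$ for $n\ge14$.

For three agents, the examples of Feige, Sapir, and Tauber~\cite{FST21} give $\alpha_3\le39/40$ and $\gamma_3\ge44/43$. We understand a very recent preprint~\cite{Tig26} to show that both bounds are equalities. We have not verified this, and none of our proofs uses it.

Bouveret and Lema\^itre~\cite{BL16} asked how hard it is to recognize the instances that have an MMS allocation. Lonc and Truszczynski~\cite{LT20} placed the problem in $\DP=\textsf{P}^{\NP}$. Gupta and Seetharaman~\cite{GS26} then proved it \DP-complete for five agents, for goods as well as chores. They also report a preliminary manuscript of de Haan~\cite{dH26} that obtains this with four agents.

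These results concern $\alpha=1$, and their hardness comes from exponentially small differences in value. It is natural to ask whether the hardness survives when agents give up a fixed percentage of their shares. We show that it does for goods. For chores, any fixed relaxation brings the problem down to \coNP.

\subsection{Our contributions}

For a fixed integer $n$ and a fixed rational $\alpha$, let $\Goods(n,\alpha)$ and $\Chores(n,\alpha)$ be the problems of deciding whether an additive $n$-agent instance has an $\alpha$-MMS allocation. A problem is \emph{trivial} if the answer is always yes. Table~\ref{tab:results} lists our results.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Setting}&\textbf{Agents}&\textbf{Ratio}&\textbf{Complexity}&\textbf{Reference}\\
\midrule
Goods&$3$&$39/40<\alpha\le1$&\DP-complete&Theorem~\ref{thm:main}\\
Goods&$4$&$21/22<\alpha\le1$&\DP-complete&Theorem~\ref{thm:main}\\
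Goods&$n\ge3$&$\beta_n<\alpha\le1$&\DP-complete&Theorem~\ref{thm:goods}\\
Goods&$n\ge3$&$\alpha_n<\alpha<\beta_n$&\coNP-complete&Theorem~\ref{thm:goods}\\
Chores&$n\ge3$&$\alpha=1$&\DP-complete&Theorem~\ref{thm:chores}\\
Chores&$n\ge3$&$1<\alpha<\gamma_n$&\coNP-complete&Theorem~\ref{thm:chores}\\
\bottomrule
\end{tabular}
\caption{The complexity of deciding whether an $\alpha$-MMS allocation exists.}
\label{tab:results}
\end{table}

\begin{theorem}\label{thm:main}
For rational $\alpha\le1$, the problem $\Goods(n,\alpha)$ is \DP-complete in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $n=3$ and $\alpha>39/40$;
\item $n=4$ and $\alpha>21/22$;
\item $n\ge18$ and $\alpha>1-1/(96\log_2n)$;
\item $n\ge3$ and $\alpha>1-\eps_n$, for a suitable constant $\eps_n>0$.
\end{enumerate}
\end{theorem}

The number of agents in (i) cannot be lowered. Granting that $\alpha_3=39/40$, the ratio cannot be lowered either: the three-agent problem is then trivial up to $39/40$ and \DP-complete from there to $1$.

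We derive Theorem~\ref{thm:main} from a classification that holds for every $n$. It depends on whether the shortfall of an allocation can be left to a single agent without making her worse off.

\begin{definition}\label{def:repair}
A \emph{$\beta$-repair} of an allocation $A$ of goods is an allocation $B$ such that
\[
v_i(B_i)\ge\min\{v_i(A_i),\beta\mu_i\}\ \text{ for all }i,
\qquad
v_i(B_i)\ge\beta\mu_i\ \text{ for all but at most one }i.
\]
Let $\beta_n$ be the largest $\beta\in[0,1]$ such that every allocation in every $n$-agent goods instance has a $\beta$-repair.
\end{definition}

A $\beta$-MMS allocation is a $\beta$-repair of every allocation, so $\alpha_n\le\beta_n$. Both numbers are rational and computable from $n$ (Proposition~\ref{prop:computable}).

\begin{theorem}\label{thm:goods}
Let $n\ge3$ and let $\alpha\in(0,1]$ be rational.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
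\item If $\alpha>\beta_n$, then $\Goods(n,\alpha)$ is \DP-complete.
\item If $\alpha>\alpha_n$, then $\Goods(n,\alpha)$ is \coNP-hard. Otherwise it is trivial.
\item If $\alpha<\beta_n$, then $\Goods(n,\alpha)$ is in \coNP.
\end{enumerate}
\end{theorem}

Thus, unless $\NP=\coNP$, the number $\beta_n$ is exactly where \DP-hardness begins. Part (ii) turns every counterexample, including those not yet found, into a hardness result for the same $n$ and $\alpha$.

The theorem leaves two points unsettled. We do not know whether $\alpha_n=\beta_n$ for all $n$. If the thresholds differ, then at the single ratio $\alpha=\beta_n$ we obtain only \coNP-hardness and membership in \DP. For chores there is no exceptional ratio.

\begin{theorem}\label{thm:chores}
Let $n\ge3$ and let $\alpha\ge1$ be rational. Then $\Chores(n,\alpha)$ is \DP-complete if $\alpha=1$, \coNP-complete if $1<\alpha<\gamma_n$, and trivial if $\alpha\ge\gamma_n$.
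\end{theorem}

For example, with three agents and a tolerance of two percent, the problem is \DP-complete for goods and \coNP-complete for chores. Unless $\NP=\coNP$, the reduction from goods to chores in~\cite{GS26} therefore has no analogue at these ratios.

Finally, let $\alpha_*=\inf_{n\ge3}\alpha_n$, $\beta_*=\inf_{n\ge3}\beta_n$, and $\gamma_*=\sup_{n\ge3}\gamma_n$.

\begin{corollary}\label{cor:unbounded}
If the number of agents is part of the input, Theorems~\ref{thm:goods} and~\ref{thm:chores} hold with $\alpha_*,\beta_*,\gamma_*$ in place of $\alpha_n,\beta_n,\gamma_n$. Moreover, $\beta_*\le21/22$.
\end{corollary}

\paragraph{Structure of the paper.}
Section~\ref{sec:overview} outlines the proofs, Section~\ref{sec:related} credits the techniques we borrow, and Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:no} bounds $\beta_n$ and builds the instances on which the reductions rest. Section~\ref{sec:delta} proves \DP-hardness, Section~\ref{sec:conp} proves the rest of Theorem~\ref{thm:goods}, and Section~\ref{sec:chores} treats chores. The statement marked ($\dagger$) is proved in the appendix.

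\section{Technical overview}\label{sec:overview}

\subsection{No-instance cores}
The reduction in~\cite{GS26} relies on a counterexample whose only balanced partitions are its rows and its columns. We need no description of the balanced partitions. We start from any allocation that has no $\alpha$-repair and improve it as far as possible. This yields a vector of demands that can be met, in which two demands lie strictly below $\alpha$ times the share and neither of the two can be exceeded. We call such an instance a \emph{core}.

The example of~\cite{FST21} has shares $40$ and contains an allocation with values $(39,42,39)$. If either agent with value $39$ keeps her bundle, the other two cannot both reach $40$. After an arbitrarily small perturbation, this allocation has no repair. Hence we lose nothing in the ratio $39/40$.

\subsection{\texorpdfstring{\DP}{Delta2P}-hardness}
If we add $n$ goods that only one agent values, each at $s$, her share rises by $s$ while she gains $ns$. Her demand on the other goods falls by $(n-\alpha)s$. In this way we lower all demands to those of the core.

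We then add two sets of very small goods. The first makes the share of agent $1$ depend on the optimum of a subset-sum problem. The second must be divided between agents $1$ and $2$, who have no slack in the core. Both can be satisfied precisely when some optimal solution contains a designated element.

\subsection{\texorpdfstring{\coNP}{coNP}-completeness}
The first set of small goods needs only one agent without slack, and every counterexample provides one. This gives \coNP-hardness.

For membership, the certificate of a no-instance consists of an MMS partition for each agent. When $\alpha<\beta_n$, demands that can be met at all can be met with constant slack for all agents but one. The verifier rounds the values of those agents and treats the remaining agent exactly.

\subsection{From goods to chores}
An agent with slack can always take over a small chore. In a Pareto-optimal allocation, some agent bears at most a $1/n$ fraction of her total cost, so she has constant slack when $\alpha>1$. We may therefore assume that agents close to their limits hold only a constant number of costly chores. These can be guessed, which puts the problem in \coNP{} for all $\alpha>1$.

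\section{Other Related Work}\label{sec:related}

Our closest source is~\cite{GS26}. From it we take the plan of attaching a numerical puzzle to a fixed no-instance. We also adapt its ``lex-opt indicator,'' an agent whose share records an optimum through values of the form $Ka_j-\omega_j$. The \coNP-hardness results of that paper are for $\alpha=1$, and its approximation gap is inverse polynomial in the input size.

Using an unspecified counterexample as a gadget, so that a problem becomes hard as soon as it is nontrivial, goes back at least to work of Kratochv\'il, Savick\'y, and Tuza~\cite{KST93} on satisfiability. Our verifiers use rounded dynamic programming as in Horowitz and Sahni~\cite{HS76}. Keeping one objective exact is studied by Herzel et al.~\cite{HBR21}, and the envy-cycle argument is due to Lipton et al.~\cite{LMMS04}.

For a fixed number of agents, Aziz et al.~\cite{ARSW17} give an approximation scheme for the best ratio attainable in a given instance. Such a scheme does not decide whether a prescribed ratio is attained.

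\section{Preliminaries}\label{sec:prelim}

\paragraph{Instances.}
Values and costs are nonnegative rationals written in binary. Allocations assign all items, and bundles may be empty. An \emph{MMS partition} of agent $i$ is a partition attaining $\mu_i$. An allocation $A$ of goods \emph{meets} a demand vector $t$ if $v_i(A_i)\ge t_i$ for all $i$. For numbers $a_j$ and an index set $S$, we write $a(S)=\sum_{j\in S}a_j$.

\paragraph{Thresholds.}
For a fixed allocation in a fixed instance, the values $\beta\in[0,1]$ that admit a $\beta$-repair form a closed interval containing $0$. The intersection of these intervals is $[0,\beta_n]$, so $\beta_n$ is well defined. Similar reasoning applies to $\alpha_n$ and $\gamma_n$.

\begin{proposition}[$\dagger$]\label{prop:computable}
The numbers $\alpha_n$, $\beta_n$, and $\gamma_n$ are rational and can be computed from $n$.
\end{proposition}

\paragraph{Complexity classes and source problems.}
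All reductions are polynomial-time many-one reductions. All our problems lie in \DP{} by the argument of~\cite{LT20}: clear denominators, find each share by binary search with an \NP{} oracle, and ask one more query about the resulting demands.

An \emph{optimal subset instance} consists of positive integers $a_1,\dots,a_r,T$ and nonnegative integer weights $\omega_1,\dots,\omega_r$. A \emph{solution} is a set $S\subseteq[r]$ with $a(S)=T$, and we are promised that one exists. Let $\OPT$ be the largest weight $\omega(S)$ of a solution.

\begin{lemma}\label{lem:source}
For optimal subset instances, it is \DP-hard to decide whether some solution of weight $\OPT$ contains $r$, and it is \coNP-hard to decide whether $\OPT=0$.
\end{lemma}

\begin{proof}
Given a satisfiable $3$-CNF formula in $x_1,\dots,x_q$, it is \DP-hard to decide whether $x_q$ is true in its lexicographically largest satisfying assignment (\cite{Kre88}; see \cite[Appendix~A]{GS26} for this promise version). The textbook reduction to \textsc{Subset Sum} creates one number per literal, together with slack numbers. The sets of literals selected by its solutions are exactly the satisfying assignments. Give weight $2^{q-j}$ to the number of the positive literal $x_j$, give weight $0$ to all other numbers, and list the number of $x_q$ last. This proves the first claim.

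For the second, take a \textsc{Subset Sum} instance with target $T>0$ and give all its numbers weight $1$. Append the number $T$ with weight $0$. Then $\OPT=0$ if and only if the original instance has no solution.
\end{proof}

\section{No instances for approximate MMS allocations}\label{sec:no}

We first bound $\beta_n$ by exhibiting allocations without repairs. We then turn such allocations into cores. The reductions for goods use only Proposition~\ref{prop:core}.

\subsection{A criterion for the absence of repairs}

\begin{lemma}\label{lem:criterion}
Consider an $n$-agent goods instance with integer values, positive shares $\mu_i$, and no MMS allocation. Suppose that an allocation $A$ has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $v_i(A_i)\ge\mu_i-1$ for every $i$;
\item whenever $v_i(A_i)=\mu_i-1$, the goods outside $A_i$ cannot be divided so that every other agent receives her share.
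\end{enumerate}
Then $\beta_n\le\max_i(1-1/\mu_i)$.
\end{lemma}

\begin{proof}
Let $\max_i(1-1/\mu_i)<\beta\le1$. Choose a rational $\eps>0$ with $\mu_i-1+\eps|M|<\beta\mu_i$ for all $i$, and define
\[
v_i'(S)=v_i(S)+\eps|S\cap A_i|.
\]
The new shares satisfy $\mu_i'\ge\mu_i$. By integrality, $v_i'(S)\ge\beta\mu_i'$ implies $v_i(S)\ge\mu_i$.

Suppose that $B$ is a $\beta$-repair of $A$ in the new instance. The old instance has no MMS allocation, so $v_i(B_i)\le\mu_i-1$ for some $i$. Then $v_i'(B_i)<\beta\mu_i'$. By Definition~\ref{def:repair}, every $j\ne i$ has $v_j'(B_j)\ge\beta\mu_j'$, and hence $v_j(B_j)\ge\mu_j$. The same definition gives $v_i'(B_i)\ge v_i'(A_i)$, that is,
\[
v_i(B_i)+\eps|B_i\cap A_i|\ge v_i(A_i)+\eps|A_i|.
\]
Since $v_i(B_i)\le\mu_i-1\le v_i(A_i)$, this forces $v_i(A_i)=\mu_i-1$ and $A_i\subseteq B_i$. The other agents thus receive their shares from the goods outside $A_i$, contradicting (ii).
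\end{proof}

\subsection{The no-instance for \texorpdfstring{$n=3$}{n=3}}

Feige, Sapir, and Tauber~\cite{FST21} proved that in the following instance every share is $40$ and no MMS allocation exists.
\[
\begin{array}{c|rrrrrrrrr}
\text{good}&1&2&3&4&5&6&7&8&9\\\hline
v_1&1&16&23&26&4&10&12&19&9\\
v_2&1&16&22&26&4&9&13&20&9\\
v_3&1&15&23&25&4&10&13&20&9
\end{array}
\]

\begin{proposition}\label{prop:three}
We have $\beta_3\le39/40$.
\end{proposition}

\begin{proof}
Let $A_1=\{4,5,9\}$, $A_2=\{3,8\}$, and $A_3=\{1,2,6,7\}$. The owners value these bundles at $39$, $42$, and $39$. We check condition (ii) of Lemma~\ref{lem:criterion}.

Suppose that agents $1$ and $2$ divide $\{3,4,5,8,9\}$. One of them gets at most one of the goods $3,4,8$. Her value is at most $26+4+9=39$.

Suppose that agents $2$ and $3$ divide $\{1,2,3,6,7,8\}$. Both value $\{1,2,6,7\}$ at $39$, so each needs one of the goods $3,8$. One of them gets at most one of the goods $2,6,7$. Her value is then at most that of $\{1,2,3\}$, which is $39$ for both agents.
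\end{proof}

\subsection{A no-instance for \texorpdfstring{$n=4$}{n=4}}

The next instance has two agents of each type. It is the example of Ezra and Garbuz~\cite{EG26}, with the type~II values of goods $7,9,10,11$ raised by one.
\[
\begin{array}{c|rrrrrrrrrrr}
\text{good}&1&2&3&4&5&6&7&8&9&10&11\\\hline
\text{type I}&1&1&3&3&7&7&7&10&10&17&18\\
\text{type II}&1&1&5&5&6&7&8&9&11&15&20
\end{array}
\]
Type~I values each of $\{1,3,10\}$, $\{2,8,9\}$, $\{5,6,7\}$, $\{4,11\}$ at $21$. Type~II values each of $\{4,5,9\}$, $\{3,7,8\}$, $\{6,10\}$, $\{1,2,11\}$ at $22$. Hence the shares are $21$ and $22$.

\begin{proposition}\label{prop:four}
We have $\beta_4\le21/22$.
\end{proposition}

\begin{proof}
Call goods $1,2$ \emph{units} and the seven goods $3,\dots,9$ \emph{middle goods}. The middle goods $3,4$ are \emph{light}. A bundle is \emph{plain} if it contains neither $10$ nor $11$. The table shows the following about a bundle that gives its owner her share.
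\begin{enumerate}[label=(\alph*),nosep]
\item If it is plain and has at most two middle goods, then these are $8,9$ and it has a unit. It has both units if the owner is of type~II.
\item If it contains $10$ but not $11$, then it has a middle good. If it has only one and that good is light, then it has a unit, and both units if the owner is of type~II.
\item If it contains $11$ but neither $10$ nor a middle good, then it is $\{1,2,11\}$ and the owner is of type~II.
\end{enumerate}

\smallskip
We first show that there is no MMS allocation. Suppose that there is one. Three plain bundles would need at least eight middle goods, so $10$ and $11$ are in different bundles.

\emph{Case 1: the bundle of $11$ has no middle good.} By (c), it takes both units and a type~II agent. By (a) and (b), the two plain bundles are triples of middle goods, and together they contain both light goods. A triple with both light goods is worth at most $16$ to type~I and $21$ to type~II. So each triple has exactly one. One triple goes to type~I and must then contain $8$ and $9$. The other is worth at most $17$ to type~I and $20$ to type~II, a contradiction.

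\emph{Case 2: the bundle of $11$ has a middle good.} Then the bundles of $10$ and $11$ have one middle good each, and the plain bundles have two and three. The plain bundle with two contains $8$, $9$, and a unit. If the other plain bundle had a light good, it would be worth at most $18$ to type~I and $21$ to type~II. So its middle goods are $5,6,7$. Hence $10$ is paired with a light good and takes the other unit. By (a) and (b), the two bundles with a unit both go to type~I. This leaves $\{5,6,7\}$ to a type~II agent, who values it at $21$, a contradiction.

\smallskip
Now give $\{3,7,9\}$ and $\{5,10\}$ to the type~I agents, and give $\{4,6,8\}$ and $\{1,2,11\}$ to the type~II agents. The values are $20,24,21,22$. To check condition (ii) of Lemma~\ref{lem:criterion}, remove either $\{3,7,9\}$ or $\{4,6,8\}$ together with its owner, and suppose that the other three agents obtain their shares.

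Four middle goods remain, including one light good and only one of $8,9$. By (a) and (b), there is exactly one plain bundle, it has three middle goods, and the fourth accompanies $10$. By (c), the last bundle is $\{1,2,11\}$ and goes to type~II. By (b), the light good lies in the plain bundle, which is thus worth at most $20$ to type~I. So the plain bundle also goes to type~II, and the removed bundle was $\{3,7,9\}$. But then the plain bundle is worth at most $5+7+9=21$ to its owner. This contradiction establishes (ii), and the lemma applies.
\end{proof}

\subsection{No-instances for general \texorpdfstring{$n$}{n}}

We use the following properties of the construction of Feige and Grinberg~\cite[Sections~2 and~3]{FG26b}. Let $n\ge14$ and $b=\lfloor(n+2)/4\rfloor$. There are two valuations $v^{(k)}=4w-d^{(k)}$, $k\in\{0,1\}$, where $w$ and $d^{(k)}$ are additive with nonnegative integer values, and $w(M)=nW$ for an integer $W$. Both have share $\mu=4W-3\le96\log_2n$. Up to exchanging identical goods, there are exactly two partitions $P^{(0)},P^{(1)}$ into $n$ bundles of $w$-value $W$. Every bundle of $P^{(k)}$ is worth $\mu$ under $v^{(k)}$. Under $v^{(1-k)}$, one of these bundles is worth $\mu-3$, another $3b-3$ are worth $\mu-1$, and the rest are worth at least $\mu$.

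\begin{proposition}\label{prop:large}
For $n\ge18$, we have $\beta_n\le1-1/(96\log_2n)$.
\end{proposition}

\begin{proof}
Split the agents evenly between the two valuations. Since $b\ge5$, each valuation is held by at most $\lceil n/2\rceil\le2b+1\le3b-4$ agents. Hence any assignment of the bundles of $P^{(0)}$ or $P^{(1)}$ leaves at least two agents below $\mu$.

A bundle worth at least $\mu$ has $w$-value at least $W$. An MMS allocation would therefore use $P^{(0)}$ or $P^{(1)}$, so none exists. Let $A$ assign the bundles of $P^{(0)}$, giving the one worth $\mu-3$ under $v^{(1)}$ to an agent with valuation $v^{(0)}$. Everyone receives at least $\mu-1$. If one agent kept her bundle and all others obtained at least $\mu$, every bundle would have $w$-value exactly $W$ and at most one agent would be below $\mu$. This is impossible, so Lemma~\ref{lem:criterion} applies.
\end{proof}

The last construction covers all $n$. It perturbs a rigid common valuation as in~\cite{PW14,KPW18}, and pads with goods worth a full share as in~\cite{EG26}.

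\begin{proposition}\label{prop:all}
For every $n\ge3$, we have $\beta_n<1$.
\end{proposition}

\begin{proof}
Let $X$ be the grid of points $(x_0,\dots,x_n)\in\{1,2,3\}^{n+1}$. Its \emph{slices} are the sets $X_{j,a}=\{x:x_j=a\}$. Consider the affine space of functions $w\colon X\to\mathbb Q$ that give every slice total value $1$. It contains the positive constant function $3^{-n}$.

Suppose that $w(S)=1$ throughout this space. Then the indicator of $S$ is a linear combination of slice indicators, so it has the form $\sum_jf_j(x_j)$. For each nonconstant $f_j$, the maximum exceeds the minimum by exactly $1$. These differences add up over $j$, so at most one $f_j$ is nonconstant. Thus $S$ is a union of parallel slices, and $w(S)=1$ makes it a single slice. By avoiding finitely many proper affine subspaces, we can therefore choose a positive $w$ for which the slices are the only sets of value $1$.

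The goods are the points of $X$ and $n-3$ further goods worth $1$ to everyone. Let $\phi(1)=\phi(2)=-1$ and $\phi(3)=2$, and put
\[
v_i(x)=w(x)+\kappa\,3^{-n}\Bigl(\phi(x_0)+2\sum_{j\in[n]\setminus\{i\}}\phi(x_j)\Bigr).
\]
Here the rational $\kappa>0$ is so small that all values are positive and $w(S)<1$ implies $v_i(S)<1-\kappa$. Agent $i$ values $X_{i,a}$ at $1$, so her share is $1$. She values $X_{0,a}$ at $1+\kappa\phi(a)$, and every other slice $X_{j,a}$ at $1+2\kappa\phi(a)$.

Let $A$ give out the three slices $X_{0,a}$ and the $n-3$ further goods, one to each agent. Suppose that $A$ has a $1$-repair. In it, everyone has at least $1-\kappa$ and at most one agent has less than $1$. At least three agents hold only points of $X$. Their bundles have $w$-value at least $1$, hence exactly $1$. Being disjoint slices, they are $X_{j,1},X_{j,2},X_{j,3}$ for some $j$. If $j=0$, two agents have $1-\kappa$. If $j\ne0$, one of $X_{j,1},X_{j,2}$ goes to an agent other than $j$, who has $1-2\kappa$. Both cases are impossible.
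\end{proof}

\subsection{From no-instances to cores}

Fix $n\ge3$ and a rational $\alpha\in(0,1]$.

\begin{definition}\label{def:core}
For $k\in\{1,2\}$, a \emph{$k$-core} consists of a set $C$ of goods, nonnegative additive valuations $u_1,\dots,u_n$ on $C$, and rationals $\tau_i,t_i\ge0$ with the following properties.
\begin{enumerate}[label=(C\arabic*),nosep]
\item Each agent $i$ has a partition $(P^i_1,\dots,P^i_n)$ of $C$ into bundles of $u_i$-value exactly $\tau_i$.
\item We have $t_i\le\alpha\tau_i$ for all $i$, with strict inequality for $i\le k$.
\item Some allocation of $C$ meets $t$. Every such allocation gives each agent $i\le k$ exactly $t_i$.
\item No subset of $C$ has $u_1$-value $\sigma:=(n\tau_1-t_1)/(n-\alpha)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:core}
A $1$-core exists if $\alpha>\alpha_n$, and a $2$-core exists if $\alpha>\beta_n$.
\end{proposition}

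\begin{proof}
For $k=1$, take an instance with no $\alpha$-MMS allocation and any allocation $A$ in it. For $k=2$, take an instance and an allocation $A$ with no $\alpha$-repair. Let $C$ be the set of goods and let $\tau_i$ be the shares.

For each agent $i$ and each bundle $P$ of a fixed MMS partition of hers, lower her values in $P$ until they sum to $\tau_i$. Lower values in $P\cap A_i$ only after those in $P\setminus A_i$ have reached zero. Call the result $u_i$. Then (C1) holds and the shares are unchanged. The value of $A_i$ is either unchanged or still at least $\tau_i$, so its minimum with $\alpha\tau_i$ is unchanged. As no value has increased, there is still no $\alpha$-MMS allocation when $k=1$, and no $\alpha$-repair of $A$ when $k=2$.

Associate with each allocation $B$ the vector $(\min\{u_i(B_i),\alpha\tau_i\})_{i\in[n]}$. Among the vectors that weakly dominate that of $A$, choose a maximal one $t$, attained by $A^*$. At least $k$ coordinates satisfy $t_i<\alpha\tau_i$. Otherwise $A^*$ would be $\alpha$-MMS when $k=1$, or an $\alpha$-repair of $A$ when $k=2$. Renaming the agents gives (C2). By maximality, every allocation that meets $t$ has vector exactly $t$. This gives (C3).

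It remains to arrange (C4). Since $u_1(A_1^*)=t_1<\tau_1$, each $P^1_j$ contains a good outside $A^*_1$ with positive $u_1$-value. Choose one such good in each bundle and lower its $u_1$-value by a small rational $x>0$. Lower $\tau_1$ by $x$ as well. For small $x$, (C1) and (C2) persist. So does (C3), because $A^*$ still meets $t$ and no value has increased.

The value of each subset of $C$ is now an affine function of $x$ with integer slope. The number $\sigma$ is affine in $x$ with slope $-n/(n-\alpha)\in[-3/2,-1)$, which is not an integer. Hence (C4) holds for all but finitely many $x$.
\end{proof}

Given a $k$-core, define $s_i=(\alpha\tau_i-t_i)/(n-\alpha)\ge0$. Then
\begin{equation}\label{eq:shift}
\sigma=\tau_1+s_1
\qquad\text{and}\qquad
\alpha(\tau_i+s_i)-ns_i=t_i\quad\text{for all }i.
\end{equation}
Since $C$ is finite, we can fix a rational $\delta>0$, with $\delta\le s_i$ for $i\le k$, such that for all $S\subseteq C$, $i\in[n]$, and $j\in\{0,\dots,n\}$,
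\begin{align}
u_i(S)>t_i-\delta&\ \Longrightarrow\ u_i(S)\ge t_i,\label{eq:gap1}\\
u_1(S)+js_1<\sigma&\ \Longrightarrow\ u_1(S)+js_1\le\sigma-\delta.\label{eq:gap2}
\end{align}
The core and $\delta$ depend only on $n$ and $\alpha$, so they are constants in our reductions.

\section{\texorpdfstring{\DP}{Delta2P}-hardness}\label{sec:delta}

Let $\beta_n<\alpha\le1$ and fix a $2$-core. Given an optimal subset instance, we build an $n$-agent goods instance that has an $\alpha$-MMS allocation if and only if some optimal solution contains $r$.

\subsection{Construction}

\subsubsection{Goods}
Besides the \emph{core goods} $C$, there are three kinds of goods:
\begin{itemize}[nosep]
\item for each agent $i$, \emph{private goods} $p_{i,1},\dots,p_{i,n}$, which all other agents value at zero;
\item \emph{share goods} $g_1,\dots,g_r$, which all agents except $1$ value at zero;
\item \emph{assignment goods} $h_1,\dots,h_r$, which all agents except $1$ and $2$ value at zero.
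\end{itemize}

\subsubsection{Parameters}
Let $W=\omega([r])$ and $Z=a([r])\ge T$. Put $\omega'_j=\omega_j$ for $j<r$, and $\omega'_r=\omega_r+1$. A solution $S$ satisfies $\omega'(S)\ge\OPT+1$ if and only if it is optimal and contains $r$. Define, row by row,
\begin{align*}
K&=W+2,& z(h_j)&=\alpha(Ka_j-\omega'_j),& H&=\textstyle\sum_jz(h_j),\\
L&=2H+2W+1,& z(g_j)&=La_j-\omega_j,& G&=\textstyle\sum_jz(g_j).
\end{align*}
All values of $z$ are positive. Next, let $F=H+2W$ and define the offsets
\[
y_1=F-LT,\qquad y_2=LT-G,\qquad y_3=\dots=y_n=F.
\]
For every $S\subseteq[r]$ we then have
\begin{align}
y_1+\sum_{j\in S}z(g_j)&=F+L(a(S)-T)-\omega(S),\label{eq:first}\\
y_2+\sum_{j\notin S}z(g_j)&=L(T-a(S))+\omega(S).\label{eq:second}
\end{align}
The following numbers calibrate the demands of agents $1$ and $2$:
\[
R=H-\alpha KT+\alpha,\qquad
\theta=\frac{\alpha H-G-R-\sum_\ell y_\ell}{n-\alpha},\qquad
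\rho=\frac{Z-T}{n-\alpha}.
\]
Finally, the scale of the small goods is $\eta=\delta/(3\Lambda)$, where
\[
\Lambda=Z+G+H+|R|+n|\theta|+\sum_\ell|y_\ell|.
\]

\subsubsection{Valuations}
Each agent $i$ values the core goods by $u_i$. The remaining values are as follows.
\begin{enumerate}
\item Agent $1$ has $v_1(g_j)=\eta z(g_j)$, $v_1(h_j)=\eta z(h_j)$, and $v_1(p_{1,\ell})=s_1+\eta(\theta+y_\ell)$.
\item Agent $2$ has $v_2(h_j)=\eta a_j$, $v_2(p_{2,1})=s_2+\eta(\rho-Z)$, and $v_2(p_{2,\ell})=s_2+\eta\rho$ for $\ell\ge2$.
\item Each agent $i\ge3$ has $v_i(p_{i,\ell})=s_i$ for all $\ell$.
\end{enumerate}
These values are nonnegative, because $\rho\ge0$ and $\eta\Lambda<\delta\le\min\{s_1,s_2\}$. They have polynomial bit length and are defined without reference to $\OPT$. Hence the construction takes polynomial time.

\subsection{Analysis}

\subsubsection{MMS values of the agents}

\begin{lemma}\label{lem:easy-shares}
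We have $\mu_2=\tau_2+s_2+\eta\rho$, and $\mu_i=\tau_i+s_i$ for $i\ge3$.
\end{lemma}

\begin{proof}
For $i\ge2$, add $p_{i,\ell}$ to $P^i_\ell$ for each $\ell$, and put all remaining goods in the first bundle. All $n$ bundles have the stated value, so this value is the share.
\end{proof}

\begin{lemma}\label{lem:hard-share}
We have $\mu_1=\sigma+\eta(\theta+H+\OPT)$.
\end{lemma}

\begin{proof}
For the lower bound, let $S$ be an optimal solution. Start from the bundles $P^1_\ell\cup\{p_{1,\ell}\}$. Add the share goods indexed by $S$ to the first bundle, and all remaining goods to the second. Each bundle has value $\sigma+\eta\theta+\eta x$ for some $x$. By \eqref{eq:first} and \eqref{eq:second}, the number $x$ is $F-\OPT$ for the first bundle, $H+\OPT$ for the second, and $F$ for the others. Since $0\le\OPT\le W$, the minimum is $H+\OPT$.

For the upper bound, take any partition into $n$ bundles. The \emph{base value} of a bundle is the $u_1$-value of its core goods, plus $s_1$ for each private good of agent $1$ that it contains. It differs from the true value by at most $\eta\Lambda=\delta/3$. The base values sum to $n\sigma$.

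If some base value is below $\sigma$, then by \eqref{eq:gap2} that bundle is worth at most $\sigma-2\delta/3$. This is less than the claimed share, which is at least $\sigma-\delta/3$. So assume that all base values equal $\sigma$. By (C4), each bundle contains a private good of agent $1$, and hence exactly one.

Write the value of the bundle containing $p_{1,\ell}$ as $\sigma+\eta\theta+\eta x_\ell$. Let $S$ index the share goods in the bundle containing $p_{1,1}$. By \eqref{eq:first} and \eqref{eq:second},
\[
x_1\le F+L(a(S)-T)+H,
\qquad
x_2\le L(T-a(S))+\omega(S)+H.
\]
If $a(S)<T$, then $x_1\le F-L+H<0$. If $a(S)>T$, then $x_2\le-L+W+H<0$. If $a(S)=T$, then $x_2\le\OPT+H$. In each case some bundle is worth at most the claimed share.
\end{proof}

\subsubsection{Structure of an \texorpdfstring{$\alpha$}{alpha}-MMS allocation}

Nobody is hurt if each agent receives her own private goods and agent $1$ receives all share goods. Let $d_i$ be $\alpha\mu_i$ minus the value that agent $i$ obtains in this way. An $\alpha$-MMS allocation exists if and only if some allocation of the core and assignment goods meets $d$. The two lemmas and \eqref{eq:shift} give
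\begin{equation}\label{eq:demands}
\begin{aligned}
d_1&=t_1+\eta\Bigl(\alpha(\theta+H+\OPT)-n\theta-G-\sum_\ell y_\ell\Bigr)=t_1+\eta(R+\alpha\,\OPT),\\
d_2&=t_2+\eta(\alpha\rho-n\rho+Z)=t_2+\eta T,\\
d_i&=t_i\qquad(i\ge3).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:structure}
If an allocation of the core and assignment goods meets $d$, then agents $1$ and $2$ receive core goods of value exactly $t_1$ and $t_2$, respectively.
\end{lemma}

\begin{proof}
The core value of agent $1$ is at least $d_1-\eta H>t_1-\delta$. That of agent $2$ is at least $d_2-\eta Z>t_2-\delta$. That of each agent $i\ge3$ is at least $t_i$. By \eqref{eq:gap1}, the allocation of the core goods meets $t$. Now apply (C3).
\end{proof}

\subsubsection{Correctness of the reduction}

\begin{lemma}\label{lem:correct}
The constructed instance has an $\alpha$-MMS allocation if and only if some optimal solution contains $r$.
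\end{lemma}

\begin{proof}
Suppose that agents $1$ and $2$ have core values $t_1$ and $t_2$. Let agent $2$ take the assignment goods indexed by $S$, and let agent $1$ take the rest. The latter are worth $\eta\bigl(H-\alpha Ka(S)+\alpha\omega'(S)\bigr)$ to agent $1$. By \eqref{eq:demands} and the definition of $R$, both demands are met if and only if
\begin{equation}\label{eq:test}
a(S)\ge T
\qquad\text{and}\qquad
K(T-a(S))+\omega'(S)\ge\OPT+1.
\end{equation}
If $a(S)>T$, the left side of the second inequality is at most $-K+W+1<0$. Thus \eqref{eq:test} holds precisely when $S$ is an optimal solution containing $r$.

If such an $S$ exists, allocate the core goods so as to meet $t$, and divide the assignment goods as above. This meets $d$.

Conversely, take an allocation that meets $d$. We may give agent $1$ every assignment good that agent $2$ does not hold. By Lemma~\ref{lem:structure}, the index set of the assignment goods of agent $2$ then satisfies \eqref{eq:test}.
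\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}(i) and Theorem~\ref{thm:main}]
For $\alpha>\beta_n$, hardness follows from Proposition~\ref{prop:core} and Lemmas~\ref{lem:source} and~\ref{lem:correct}. Membership was noted in Section~\ref{sec:prelim}. The four cases of Theorem~\ref{thm:main} now follow from Propositions~\ref{prop:three}, \ref{prop:four}, \ref{prop:large}, and~\ref{prop:all}.
\end{proof}

\section{\texorpdfstring{\coNP}{coNP}-completeness}\label{sec:conp}

\subsection{Hardness when \texorpdfstring{$\alpha>\alpha_n$}{a counterexample exists}}

\begin{proof}[Proof of Theorem~\ref{thm:goods}(ii)]
For $\alpha\le\alpha_n$ the problem is trivial by definition. For $\alpha>\alpha_n$, fix a $1$-core. Use the construction of Section~\ref{sec:delta} with three changes: omit the assignment goods, so that $H=0$; set $R=0$; and treat agent $2$ like the agents $i\ge3$.

Every agent $i\ge2$ now has share $\tau_i+s_i$. The proof of Lemma~\ref{lem:hard-share} applies unchanged. The demands on the core goods are therefore
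\[
d_1=t_1+\eta\alpha\,\OPT,\qquad d_i=t_i\quad(i\ge2).
\]
By (C3), they can be met if and only if $\OPT=0$. Deciding this is \coNP-hard by Lemma~\ref{lem:source}.
\end{proof}

\subsection{Membership when \texorpdfstring{$\alpha<\beta_n$}{repairs exist}}

\begin{lemma}\label{lem:goods-alg}
Fix $n$ and $0<\alpha<\beta_n$. Given a goods instance and demands satisfying $0\le t_i\le\alpha\mu_i$, one can decide in polynomial time whether some allocation meets $t$.
\end{lemma}

\begin{proof}
Fix a rational $\eps>0$ with $(1+\eps)\alpha\le\beta_n$. Let $m\ge1$ be the number of goods, and let $q=\lceil m/\eps\rceil$. For each agent with $t_i>0$, define an additive function by $w_i(g)=\lfloor q\,v_i(g)/t_i\rfloor$. Rounding loses at most $m\le\eps q$ on any bundle, so
\[
v_i(S)\ge(1+\eps)t_i\ \Longrightarrow\ w_i(S)\ge q\ \Longrightarrow\ v_i(S)\ge t_i.
\]
We claim that $t$ can be met if and only if there are an agent $k$ and an allocation $B$ with
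\begin{equation}\label{eq:rounded}
v_k(B_k)\ge t_k
\qquad\text{and}\qquad
w_i(B_i)\ge q\ \text{ for all }i\ne k\text{ with }t_i>0.
\end{equation}
Such a $B$ clearly meets $t$. Conversely, if $A$ meets $t$, let $B$ be a $(1+\eps)\alpha$-repair of $A$. Then $B$ meets $t$, and all agents $i$ but at most one receive at least $(1+\eps)t_i$. This gives \eqref{eq:rounded}.

For each $k$, we test \eqref{eq:rounded} by dynamic programming over the goods. A state records $\min\{w_i(B_i),q\}$ for the agents $i\ne k$ with $t_i>0$. For each state we store the largest attainable value of $v_k(B_k)$. There are at most $(q+1)^{n-1}$ states, so the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}(iii)]
A certificate for a no-instance consists of one partition $(P^i_1,\dots,P^i_n)$ for each agent $i$. The verifier computes $t_i=\alpha\min_jv_i(P^i_j)$, which is at most $\alpha\mu_i$. Using Lemma~\ref{lem:goods-alg}, it accepts if $t$ cannot be met. If it accepts, no $\alpha$-MMS allocation exists. If none exists, it accepts the MMS partitions.
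\end{proof}

\section{Results in the Chores Setting}\label{sec:chores}

An allocation $A$ of chores \emph{respects} a vector $t$ if $c_i(A_i)\le t_i$ for all $i$. We begin with the counterpart of Lemma~\ref{lem:goods-alg}, which now holds for every $\alpha>1$.

\begin{lemma}\label{lem:chores-alg}
Fix $n$ and a rational $\alpha>1$. Given a chores instance and limits $t_i\ge\alpha c_i(M)/n$, one can decide in polynomial time whether some allocation respects $t$.
\end{lemma}

\begin{proof}
If $t_i=0$ for some $i$, then agent $i$ can take all chores at no cost. Otherwise, scale the costs so that every $t_i$ is $1$. Define $\eps>0$ by $1/\alpha=1-2\eps$. Then $c_i(M)/n\le1-2\eps$ for all $i$.

Suppose that some allocation respects $t$. Among these, choose $A$ to minimize
\[
\sum_i\max\{0,\ c_i(A_i)-(1-\eps)\},
\]
and subject to this, to minimize $\sum_ic_i(A_i)$.

Some agent $j$ has $c_j(A_j)\le1-2\eps$. Otherwise every agent $i$ bears more than $c_i(M)/n$, and so strictly prefers another agent's bundle. Passing bundles along a cycle of such preferences would lower some costs and raise none, contrary to the choice of $A$.

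Let $Q=\{i:c_i(A_i)>1-\eps\}$ and $E=\{g:c_j(g)>\eps\}$. Then $j\notin Q$ and $|E|<n/\eps$. If $i\in Q$ holds a chore $g$ with $c_i(g)>0$, then $g\in E$. Otherwise, moving $g$ to agent $j$ would keep her cost at most $1-\eps$ and would decrease the first objective.

The algorithm tries every agent $j$, every set $Q\subseteq[n]\setminus\{j\}$, and every assignment of a subset of $E$ to the members of $Q$ that respects their limits. The number of choices is bounded by a constant. It then gives each unassigned chore that is free for some member of $Q$ to such a member.

The remaining chores must go to the agents outside $Q$. Round their costs up to multiples of $\eps/|M|$. By dynamic programming over the polynomially many vectors of rounded costs that are at most $1$, search for an assignment in which each of these agents has rounded cost at most $1$.

Any allocation found in this way respects $t$. Conversely, consider the choice that gives each member of $Q$ exactly her positive-cost chores in $A$. All remaining chores are then held in $A$ by agents outside $Q$, at cost at most $1-\eps$ per agent. Rounding adds at most $\eps$ per agent, so the search succeeds.
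\end{proof}

\begin{lemma}\label{lem:chores-hard}
For $n\ge3$ and rational $\alpha$ with $1<\alpha<\gamma_n$, the problem $\Chores(n,\alpha)$ is \coNP-hard.
\end{lemma}

\begin{proof}
Fix an instance with no $\alpha$-MMS allocation, and let $\tau_i$ be its shares. Among the vectors $(\max\{c_i(B_i),\alpha\tau_i\})_{i\in[n]}$ of its allocations $B$, choose a minimal one $t$, attained by $A$. After renaming the agents, $t_1=c_1(A_1)>\alpha\tau_1$. Minimality gives the following property.
\begin{itemize}
\item[($*$)] Some allocation respects $t$, and every such allocation costs agent $1$ exactly $t_1$.
\end{itemize}
Call a chore \emph{private} to agent $i$ if it is free for all other agents. Adding private chores preserves ($*$), since they can be handed to someone else.

\emph{The core.} For each $i\ge2$, add private chores that bring every bundle of one of her MMS partitions to cost exactly $t_i/\alpha$. Her limit $\alpha\mu_i$ is then $t_i$. Let $C$ be the resulting set of chores, and let $(P_1,\dots,P_n)$ be an MMS partition of $C$ for agent $1$.

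Choose $g\in A_1$ with $c_1(g)>0$, and lower both $c_1(g)$ and $t_1$ by a small rational $x>0$. The cost of any bundle falls by at most $x$, and that of $A_1$ falls by exactly $x$. So ($*$) persists. Put $\sigma=t_1/\alpha$, using the new $t_1$. As functions of $x$, the costs of subsets of $C$ have slope $0$ or $-1$, whereas $\sigma$ has slope $-1/\alpha\in(-1,0)$. We can therefore fix $x$ so that $\sigma>\tau_1$ and no subset of $C$ costs agent $1$ exactly $\sigma$.

Add chores $p_1,\dots,p_n$ private to agent $1$, where $p_\ell$ has \emph{base cost} $\sigma-c_1(P_\ell)>0$. The base cost of a chore in $C$ is its cost to agent $1$. The base costs sum to $n\sigma$. Fix a rational $\delta>0$ such that each $p_\ell$ has base cost at least $\delta$, and every set with base cost above $\sigma$ has base cost at least $\sigma+\delta$.

\emph{The reduction.} We reduce from the complement of \textsc{Partition}~\cite{GJ79}. Given positive integers $a_1,\dots,a_r$ with sum $2T$, put $\eta=\delta/(2T+n)$. The cost of $p_\ell$ to agent $1$ is its base cost minus $\eta(T+1)$ for $\ell\le2$, and its base cost minus $\eta$ for $\ell\ge3$. These discounts sum to $\delta$. For each $j\in[r]$, add a \emph{puzzle chore} private to agent $1$, with cost $\eta a_j$ and base cost $0$.

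Suppose that the numbers split into two parts of sum $T$. Add these parts to the first two of the bundles $P_\ell\cup\{p_\ell\}$. Every bundle then costs $\sigma-\eta$, so $\alpha\mu_1<t_1$. By ($*$), there is no $\alpha$-MMS allocation.

Suppose that there is no such split. We show that every partition has a bundle of cost at least $\sigma$. This is clear if some base cost exceeds $\sigma$. Otherwise all base costs equal $\sigma$, so every bundle contains some $p_\ell$, and hence exactly one. If a puzzle chore accompanies $p_\ell$ with $\ell\ge3$, that bundle costs at least $\sigma$. If not, the numbers accompanying one of $p_1,p_2$ sum to at least $T+1$, with the same conclusion. Thus $\alpha\mu_1\ge t_1$, and ($*$) provides an $\alpha$-MMS allocation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
Gupta and Seetharaman~\cite[Lemma~9.1]{GS26} give a polynomial-time map from additive goods instances to additive chores instances. It preserves the number of agents and whether an MMS allocation exists. Together with Theorem~\ref{thm:main}(iv), this settles $\alpha=1$.

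For $\alpha>1$, a certificate for a no-instance is one partition $P^i$ for each agent. The limits $t_i=\alpha\max_jc_i(P^i_j)$ satisfy $t_i\ge\alpha\mu_i\ge\alpha c_i(M)/n$, with $t_i=\alpha\mu_i$ for MMS partitions. Using Lemma~\ref{lem:chores-alg}, the verifier accepts if no allocation respects $t$. Hence the problem is in \coNP. It is \coNP-hard for $\alpha<\gamma_n$ by Lemma~\ref{lem:chores-hard}, and trivial for $\alpha\ge\gamma_n$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
The triviality claims are immediate, and each hardness claim follows by fixing a suitable $n$. Membership in \DP{} holds for unrestricted $n$. Proposition~\ref{prop:four} gives $\beta_*\le21/22$, so the claims of membership in \coNP{} concern only $\alpha\ne1$.

For each fixed $\alpha<1$, every goods instance with sufficiently many agents has an $\alpha$-MMS allocation~\cite{FG26a,LLT26}. The same holds for chores and each fixed $\alpha>1$~\cite{LLT26}. Thus no-instances occur for only finitely many $n$, all at least $3$. For each of these we use the verifier constructed above.
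\end{proof}

\section{Future Directions}

The main open question is whether $\alpha_n=\beta_n$ for every $n$. A positive answer would make $\Goods(n,\alpha)$ either trivial or \DP-complete for all $n$ and all $\alpha\le1$. Proposition~\ref{prop:three} gives this equality for three agents, provided that $\alpha_3=39/40$. Theorem~\ref{thm:chores} shows that the corresponding dichotomy fails for chores unless $\NP=\coNP$.

A concrete test case is that of four agents and $20/21<\alpha\le21/22$. There we prove \coNP-hardness but not \DP-hardness.

\appendix
\section{Proof of Proposition~\ref{prop:computable}}

Suppose that an allocation $A$ has no $\beta$-repair. Fix an MMS partition for each agent. Merge any goods that lie together in all of these $n$ partitions and in $A$. The shares are unchanged, $A$ survives, and every allocation of the merged instance comes from an allocation of the original one. So $A$ still has no $\beta$-repair.

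In Definition~\ref{def:repair} it therefore suffices to consider instances with $n^{n+1}$ goods, some possibly worthless. By scaling, we may also assume that every share is $0$ or $1$. For each such vector of shares, the statement that every allocation in every instance with these shares has a $\beta$-repair is a first-order formula of linear arithmetic over $\mathbb Q$. Its only free variable is $\beta$.

Effective quantifier elimination turns the conjunction of these formulas into a Boolean combination of linear inequalities in $\beta$ with rational coefficients. Hence $\beta_n$ is rational and computable. The same argument, without the allocation $A$, applies to $\alpha_n$ and $\gamma_n$. \qed

\end{document}
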